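# The limit law of the average clustering coefficient in scale-free random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For degree exponent $\tau\in(2,3)$, the average clustering coefficient of a hidden-variable random graph has been found to scale as $n^{2-\tau}\log n$. We determine its limit law. The fluctuations are only a factor $\log n$ smaller than the main term. For every $\tau$ they follow the totally skewed 1-stable (Landau) law, or a truncated version if the weights are cut off at their natural scale. The same theorem holds for the erased configuration model and for uniform simple graphs with i.i.d. degrees, and it extends to all regularly varying weights.

## 1. Models and previous results

For a simple graph on $[n]$ with degrees $D_i$, let $c_i$ be the number of triangles containing $i$ divided by $\binom{D_i}2$, with $c_i=0$ if $D_i\le1$. The average clustering coefficient is
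$$C_n=\frac1n\sum_i c_i .$$
For $\mathcal K\subseteq\{2,3,\dots\}$, let $\bar c(\mathcal K)$ be the average of $c_i$ over the vertices with degree in $\mathcal K$.

Fix $\tau\in(2,3)$ and put $\alpha=\tau-1$, $s=\tau-2$. Let $W>0$ have a tail $\bar F(x)=P(W>x)$ that is regularly varying with index $-\alpha$. Put $\mu=EW$ and $m=\mu n$, and choose $a_n$ with $n\bar F(a_n)\to1$. Given a cutoff $h_n\in[\sqrt m,\infty]$, let $W_1,\dots,W_n$ be i.i.d. with the law of $W$ conditioned on $W\le h_n$.

A *kernel* is a function $r:[0,\infty)\to[0,1]$ such that $r$ is nondecreasing, $r(u)/u$ is nonincreasing, and $r(u)=u+O(u^2)$ at $0$. This includes the whole "F-class" of [1]. Every kernel is 1-Lipschitz and satisfies
$$r(1)\min(1,u)\le r(u)\le\min(1,u),\qquad r(u)\le r(tu)\le t\,r(u)\quad(t\ge1).\tag{1}$$

We study three models.

* **HV (hidden variables).** Given the weights, the edges $ij$ are independent with probabilities $r(W_iW_j/m)$.
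* **ECM (erased configuration model).** Give vertex $i$ exactly $W_i$ half-edges, pair all half-edges uniformly, delete loops and merge parallel edges. Here we set $r(u)=1-e^{-u}$.
* **UG (uniform graph).** Take a uniform simple graph with degrees $W_i$. Here we set $r(u)=u/(1+u)$.

In ECM and UG, $W$ is integer valued, and we add $1$ to $W_n$ if the sum is odd. We show below that UG exists with high probability (whp). Let $D$ be mixed Poisson with parameter $W$ in HV, and let $D=W$ otherwise. Put $A=P(D\ge2)$.

**Previous results.**

* Colomer-de-Simón and Boguñá [2] and van der Hofstad, Janssen, van Leeuwaarden and Stegehuis [1] studied a deterministic integral that approximates $EC_n$ in HV with Pareto weights. For $h_n\asymp a_n$ it has order $n^{2-\tau}\log n$. They evaluated it for two kernels, and [1] bounds it within a factor $r(1)$ on the F-class. Large fluctuations of $C_n$ were observed numerically in [2]. Whether clustering is the same under hard degree constraints was asked in [1].
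* The sharpest results I know for the random quantity are first-order laws for a single degree $k\ll n^{s/\alpha}$. They state that $\bar c(\{k\})/(n^{2-\tau}\log n)$ converges in probability to an explicit constant. This is due to van der Hofstad, van Leeuwaarden and Stegehuis [3] for ECM, and to Gao, van der Hofstad, Southwell and Stegehuis [4] for UG with $k\to\infty$. Both papers also treat larger $k$.
* Orders of magnitude and self-averaging of local clustering are studied in [5]. Limit laws are known for the *global* clustering coefficient [6], which is a different statistic. Infinite-mean weights are treated in [7].

To my knowledge, no fluctuation theorem for $C_n$ with $2<\tau<3$ was known in any of the three models.

## 2. New results

Let $W^*$ have the size-biased law $xP(W\in dx)/\mu$, with tail $\bar F_*$. For independent copies $W_1^*,W_2^*$ define
$$q_n(t)=E\big[r(W_1^*W_2^*/m);\ W_1^*,W_2^*\le t\big].$$
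Up to normalisation, this is the integral of [1,2]. Put
$$b_n=\min(a_n,h_n),\qquad I=\int_0^\infty \frac{r(u)}{u^{1+s}}\,du,\qquad \sigma_n=\frac{2\alpha I}{\mu}\,\bar F(m/a_n).$$
For $\theta\in[0,\infty]$ define $\Lambda_\theta$ by
$$Ee^{it\Lambda_\theta}=\exp\int_0^\theta\big(e^{itx}-1-itx\mathbf 1_{x\le1}\big)\frac{dx}{x^2}.$$
Thus $\Lambda_\infty$ has the Landau law, and $\Lambda_0=0$.

**Theorem 1 (limit law).** Suppose $(h_n/a_n)^\alpha\to\theta\in[0,\infty]$. In each of HV, ECM and UG,
$$\frac{C_n/A-q_n(b_n)}{\sigma_n}\ \Rightarrow\ \Lambda_\theta .$$
If $\theta>0$, then $\sigma_n=o(q_n(b_n))$. For each fixed $\mathcal K$ with $P(D\in\mathcal K)>0$ we have $\bar c(\mathcal K)-C_n/A=o_P(\sigma_n)$. So all fixed degree classes fluctuate with one common limit variable.

For tails $\bar F(x)\sim\gamma x^{-\alpha}$, take $a_n=(\gamma n)^{1/\alpha}$ and set
$$\kappa=\alpha^2\gamma^2\mu^{-\tau}I,\qquad \beta=\frac1I\int_0^\infty\frac{r(u)\log u}{u^{1+s}}\,du=-\frac{d}{ds}\log I .$$

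**Theorem 2 (explicit form).** Suppose in addition that $\bar F(x)=\gamma x^{-\alpha}(1+o(1/\log x))$ and $h_n/\sqrt n\to\infty$. In all three models,
$$\frac{n^{\tau-2}C_n}{A\kappa}-\log\frac{b_n^2}{m}\ \Rightarrow\ \frac2{\tau-1}\Lambda_\theta-\beta .$$
In particular, without a cutoff,
$$\frac{n^{\tau-2}C_n}{A\kappa}-\frac{3-\tau}{\tau-1}\log n\ \Rightarrow\ \frac{2}{\tau-1}(\Lambda_\infty+\log\gamma)-\log\mu-\beta .$$

The default cutoff $h_n=m^{1/\alpha}$ of [1] corresponds to $\theta=\mu/\gamma$. The fluctuation scale $n^{2-\tau}$ agrees with the exponent of about $0.1$ measured in [2] at $\tau=2.1$. The standard kernels give the following constants.

| $r(u)$ | $I$ | $\beta$ |
|---|---|---|
| $\min(1,u)$ | $1/(s(1-s))$ | $1/s-1/(1-s)$ |
| $1-e^{-u}$ (also ECM) | $\Gamma(1-s)/s$ | $1/s+\Gamma'(1-s)/\Gamma(1-s)$ |
| $u/(1+u)$ (also UG) | $\pi/\sin\pi s$ | $\pi\cot\pi s$ |

Without a cutoff, the mean does not describe a typical graph even to first order.

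**Theorem 3 (the mean).** In HV with $h_n=\infty$ and $\bar F(x)\sim\gamma x^{-\alpha}$,
$$EC_n\sim A\kappa\,n^{2-\tau}\log n,\qquad \frac{C_n}{EC_n}\xrightarrow{P}\frac{3-\tau}{\tau-1}<1 .$$

The first-order estimates of [3,4] cannot detect these fluctuations, which require a relative error $o(1/\log n)$. We obtain a polynomially small error, and we do so for deterministic weights.

Fix $\delta_0>0$ and a sequence $B_n=n^{o(1)}$. Call $w\in(0,\infty)^n$, with sum $\ell$, *regular* if
$$\#\{i:w_i\ge x\}\le B_n\,n\,x^{-\alpha}\quad(x\ge1),\qquad |\ell/m-1|\le n^{-\delta_0}.\tag{2}$$
In ECM and UG we also require integer weights with even sum. Put
$$\pi_j=w_j/m,\qquad q_{jk}=\pi_j\pi_k\,r(w_jw_k/m),\qquad Q(w)=\sum_{j\ne k}q_{jk}.$$
For $f:\mathbb N_0\to[0,1]$ with $f(0)=f(1)=0$, let $A_f(w)=\frac1n\sum_iEf(\mathrm{Poi}(w_i))$ in HV, and $A_f(w)=\frac1n\sum_if(w_i)$ otherwise.

**Theorem 4 (reduction to the weights).** There is $\delta>0$ such that in all three models, uniformly over $f$ and regular $w$,
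$$\frac1n\sum_if(D_i)c_i=A_f(w)Q(w)+o_P(n^{-s-\delta}),\qquad \frac1n\sum_if(D_i)=A_f(w)+o_P(n^{-\delta}).$$

This answers the question in [1] for average clustering. With the same weights and kernel, soft and hard constraints give the same clustering beyond the fluctuation scale, apart from the proportion of vertices of degree at least two.

In Theorems 1, 2 and 4, the proofs allow the HV probabilities to be $r(w_iw_j/m')$ for any $m'=m'(w)$ with $|m'/m-1|\le n^{-\delta_0}$. This covers $m'=\ell$ and the normalisation used in [1].

**Conventions.** We write $X\lesssim Y$ for $X\le n^{o(1)}Y$, uniformly in all indices and all regular $w$. The letter $K$ denotes constants, and $n$ is large. Karamata's theorem and Potter's bounds are used as in [10].

## 3. Subgraph probabilities

Let $w$ be regular and $\Delta=\max_i w_i$. Summing (2) over dyadic ranges gives, for $x\ge1$,
$$\Delta\lesssim n^{1/\alpha},\qquad\sum_{w_j>x}\pi_j\lesssim x^{-s},\qquad\sum_{w_j\le x}\pi_jw_j\lesssim x^{1-s},\qquad\sum_j\pi_jw_j^s\lesssim1 .\tag{3}$$
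Consequently
$$\sum_j\pi_j^2\lesssim n^{-2s/\alpha},\qquad Q(w)\lesssim\sum_j\pi_j(w_j/m)^s\lesssim n^{-s}.\tag{4}$$
For the second bound, use (1) and split the sum over $k$ at $w_k=m/w_j$.

For integer weights, let $\Sigma$ be the sum of the $\Delta+1$ largest weights. The $i$th largest is at most $(B_nn/i)^{1/\alpha}$, so
$$\Sigma\lesssim n^{1/\alpha}\Delta^{s/\alpha}\lesssim n^{1-s^2/\alpha^2}.\tag{5}$$
In particular $w$ is graphical. Indeed, with the weights in decreasing order, the Erdős–Gallai conditions read $\sum_{i\le k}w_i\le k(k-1)+\sum_{i>k}\min(w_i,k)$. They hold for $k\le\Delta$ because $\Sigma\le n-k$, and for $k>\Delta$ because $k\Delta\le k(k-1)$.

For a simple graph $J$ on $[n]$ with degrees $d_v$, put $\phi(J)=1$ in HV. In ECM and UG put $\phi(J)=\prod_v (w_v)_{d_v}/w_v^{d_v}$, where $(x)_d$ is the falling factorial. Let $G$ denote the random graph.

**Lemma 5.** There is $\delta_1>0$ such that, uniformly over regular $w$ and graphs $J$ with at most six edges,
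$$P(J\subseteq G)=\big(\phi(J)+O(n^{-\delta_1})\big)\prod_{uv\in J}r(w_uw_v/m).$$

For HV this follows at once from (1).

*Proof for UG.* We use the switching of [4] and keep track of its error; see also [8]. Suppose $J$ has at most five edges, $P(J\subseteq G)>0$, and $uv\notin J$. Put $z=(w_u-d_u)(w_v-d_v)$. We claim that
$$P(uv\in G\mid J\subseteq G)=(1+O(\Sigma/n))\frac{z}{\ell+z}.\tag{6}$$
This is trivial if $z=0$. Otherwise, divide the graphs with degrees $w$ that contain $J$ into the class $\mathcal A$ of those containing $uv$ and the class $\mathcal B$ of the rest.

A switching replaces three edges $uv,xa,yb$ outside $J$ by three non-edges $ux,vy,ab$. The six vertices must be distinct, except that $x=y$ is allowed. It turns a graph in $\mathcal A$ into one in $\mathcal B$. To count switchings, note that at most $\Sigma$ oriented edges start in any closed neighbourhood $N[\cdot]$.

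For a graph in $\mathcal A$, choose an oriented edge $(x,a)$ outside $J$ with $x\notin N[u]$ and $a\notin\{u,v\}$. Then choose $(y,b)$ outside $J$ with $y\notin N[v]\cup\{a\}$ and $b\notin N[a]\cup\{u,v\}$. This gives $(\ell-O(\Sigma))^2$ switchings.

For a graph in $\mathcal B$, there are $z$ choices of edges $ux,vy$ outside $J$. Then choose $(a,b)$ outside $J$ with $a\notin N[x]\cup\{v,y\}$ and $b\notin N[y]\cup\{u,x\}$. This gives $z(\ell-O(\Sigma))$ inverse switchings.

Hence $|\mathcal A|/|\mathcal B|=(1+O(\Sigma/n))z/\ell$, which proves (6). Since $|(\ell+z)-(m+w_uw_v)|\le|\ell-m|+10\Delta$, the right side of (6) equals
$$\big(1+O(\Sigma/n+n^{-\delta_0})\big)\,\frac z{w_uw_v}\,r(w_uw_v/m).$$
Now add the edges one at a time and use (5). The factors $z/(w_uw_v)$ multiply to $\phi$. ∎

*Proof for ECM.* We apply inclusion–exclusion after thinning the edges, which keeps the alternating sums under control.

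For $e=uv\in J$, let $M_e$ be its multiplicity before erasure and put $\lambda_e=w_uw_v/\ell$. For $t\in\{1,2,\dots\}^J$ write
$$|t|=\sum_et_e,\qquad t_v=\sum_{e\ni v}t_e,\qquad \phi(t)=\prod_v(w_v)_{t_v}/w_v^{t_v}.$$
Counting sets of pairs of half-edges gives
$$E\prod_e\binom{M_e}{t_e}=\rho(t)\prod_e\frac{\lambda_e^{t_e}}{t_e!},\qquad\rho(t)=\phi(t)\prod_{i=1}^{|t|}\Big(1-\frac{2i-1}\ell\Big)^{-1},$$
where $\rho(t)=0$ if $\phi(t)=0$.

If $\phi(t)>0$ then $|t|\le6\Delta=o(\ell)$. Therefore $|\rho(t)-\phi(t)|\le4|t|^22^{|t|}/\ell$ for all $t$. Also
$$0\le\phi(J)-\phi(t)\le|t|\sum_v\frac{t_v-d_v}{w_v}\le|t|\,\frac{2\Delta}{\ell}\sum_e\frac{t_e-1}{\lambda_e}.$$
Together these give
$$|\rho(t)-\phi(J)|\le K\frac\Delta\ell\,3^{|t|}\Big(1+\sum_e\frac{t_e-1}{\lambda_e}\Big).\tag{7}$$

Let $\nu=\frac s{40}\log n$ and $\nu_e=\min(\lambda_e,\nu)$. Retain each copy of $e$ independently with probability $\nu_e/\lambda_e$. Let $p(J)$ be the probability that every $e\in J$ has a retained copy. Since $\mathbf 1_{M\ge1}=\sum_{t\ge1}(-1)^{t-1}\binom Mt$,
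$$p(J)=\sum_t\rho(t)\prod_e\frac{(-1)^{t_e-1}\nu_e^{t_e}}{t_e!}.$$
Replacing $\rho(t)$ by $\phi(J)$ gives $\phi(J)\prod_e(1-e^{-\nu_e})$. To bound the error, use (7), $\nu_e\le\lambda_e$, and
$$\sum_{t\ge1}\frac{(3\nu_e)^t}{t!}\le3\nu_ee^{3\nu},\qquad\sum_{t\ge1}(t-1)\frac{(3\nu_e)^t}{t!}\le9\nu_e^2e^{3\nu}.$$
The error is then at most $K(\Delta/\ell)e^{18\nu}\prod_e\nu_e$. As $\Delta/\ell=O(n^{-s/2})$ and $\nu_e\le(1+\nu)(1-e^{-\nu_e})$, we obtain
$$p(J)=\big(\phi(J)+O(e^{-\nu})\big)\prod_e(1-e^{-\nu_e})=\big(\phi(J)+O(e^{-\nu})\big)\prod_e(1-e^{-\lambda_e}).\tag{8}$$

Let $J'=\{e\in J:\lambda_e\le\nu\}$. Its edges are not thinned, so $p(J)\le P(J\subseteq G)\le p(J')$. Each $e\in J\setminus J'$ has $1-e^{-\lambda_e}\ge1-e^{-\nu}$, and both its ends have weight at least $\ell/\Delta$. The latter gives $\phi(J')=\phi(J)+O(\Delta/\ell)$. Applying (8) to $J'$ therefore shows that $p(J')$ also equals the right side of (8) for $J$. Finally, replace $\ell$ by $m$ using (1) and (2). ∎

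## 4. Proof of Theorem 4

Set
$$\varepsilon=\frac{s(1-s)}{2\alpha},\qquad\eta=\min(\delta_0,\delta_1,s\varepsilon),\qquad\delta=\eta/10,\qquad L=n^\delta .$$
Let $S=\{i:w_i\le L\}$ and $H=\{j:w_j>n^\varepsilon\}$. These sets are disjoint. By (2)–(4),
$$|S^c|\lesssim nL^{-\alpha},\qquad\Delta/n\lesssim n^{-2\varepsilon},\qquad\sum_j\pi_j^2\lesssim n^{-s-2\varepsilon},\qquad\sum_{j\in H}\pi_j\lesssim n^{-\eta}.\tag{9}$$
In HV, let $Z_i$ be the number of neighbours of $i$ outside $H$. Since $r(u)=u+O(u^2)$, (9) gives, for every $i$,
$$|EZ_i-w_i|\lesssim w_in^{-\eta}.\tag{10}$$

For distinct $i,j,k$, let $X_{ijk}$ indicate that they form a triangle. Then $c_i=\sum_{j\ne k}X_{ijk}/(D_i)_2$, and Lemma 5 gives $EX_{ijk}\le2w_i^2q_{jk}$. Call a quantity *negligible* if it is $o_P(n^{1-s}/L)$. Write $Q=Q(w)$.

**Step 1: vertices outside $S$.** Whp, $D_i\ge w_i/4$ for all $i\notin S$. This is trivial in UG. In HV it follows from (10), Chernoff's bound and a union bound.

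In ECM, pair the half-edges of $i$ one at a time. At least $\lceil w_i/2\rceil$ steps occur. At each of the first $\lceil w_i/2\rceil$ steps, the conditional probability of finding no new neighbour is at most $\Sigma/(\ell-\Delta)=o(1)$. Hence
$$P(D_i<w_i/4)\le2^{w_i}\big(\Sigma/(\ell-\Delta)\big)^{w_i/4}\le e^{-L},$$
and a union bound applies.

On this event, $\sum_{i\notin S}c_i\le K\sum_{i\notin S}w_i^{-2}\sum_{j\ne k}X_{ijk}$. The right side has mean at most $K|S^c|Q\lesssim n^{1-s}L^{-\alpha}$, so it is negligible.

**Step 2: the other two vertices lie in $H$.** By (3) and (9),
$$\sum_{j\notin H}\sum_kq_{jk}\le\sum_{j\notin H}\pi_jw_j\sum_k\pi_k^2\lesssim n^{-s-\varepsilon}.\tag{11}$$
So the triangles with $i\in S$ and $\{j,k\}\not\subseteq H$ have expected number $\lesssim L^2n^{1-s-\varepsilon}$. They are negligible.

**Step 3: the denominators.** Put $\hat D_i=Z_i+2$ in HV and $\hat D_i=w_i$ otherwise. We claim that for $i\in S$ and $j,k\in H$,
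$$P(X_{ijk}=1,\ D_i\ne\hat D_i)\lesssim L^4n^{-\eta}q_{jk}.\tag{12}$$
In UG the event is empty. In HV it requires a third neighbour of $i$ in $H$. That is independent of $X_{ijk}$ and has probability $\lesssim Ln^{-\eta}$.

In ECM the event requires, besides the triangle, one of the following:

* a loop at $i$;
* a second copy of $ij$ or $ik$;
* a double edge from $i$ to another vertex.

Any $t\le5$ specified disjoint pairs of half-edges occur with probability $(1+o(1))\ell^{-t}$. In a union bound the additional structure therefore contributes the factor
$$K\Big(\frac{w_i^2}\ell+\frac{w_i\Delta}\ell+\frac{w_i^2\sum_vw_v^2}{\ell^2}\Big)=O(L^2\Delta/n).$$
We may either include or omit the edge $jk$ in this bound. The probability is thus $O\big(w_i^2\pi_j\pi_k\min(1,w_jw_k/m)\,L^2\Delta/n\big)$. With (1) and (9), this proves (12).

For $i\in S$ let $y_i=f(\hat D_i)/(\hat D_i)_2\in[0,1]$, with $y_i=0$ if $\hat D_i=1$. Put
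$$T_i=\sum_{j\ne k,\ j,k\in H}X_{ijk},\qquad Y=\sum_{i\in S}y_iT_i .$$
The sum of (12) over $i,j,k$ is $\lesssim L^4n^{1-s-\eta}$. Together with Steps 1 and 2, this shows that $\sum_if(D_i)c_i-Y$ is negligible.

**Step 4: concentration.** In HV, condition in this step on the graph induced on $H^c$. This fixes the $y_i$. It does not change the joint law of the $X_{ijk}$ with $j,k\in H$, because all their edges meet $H$.

Let $\phi_i=1$ in HV and $\phi_i=1-1/w_i$ otherwise. For $i\in S$ we have $r(w_iw_j/m)=w_i\pi_j(1+O(n^{-\eta}))$. Each vertex of $H$ contributes a factor $1+O(n^{-\varepsilon})$ to $\phi(J)$. So Lemma 5 gives, for $i\in S$ and $j,k\in H$,
$$EX_{ijk}=(\phi_i+O(n^{-\eta}))\,w_i^2q_{jk}.\tag{13}$$
We split $\operatorname{Var}Y$ into three kinds of terms.

* *$i\ne i'$ and $\{j,k\}\ne\{j',k'\}$.* The two triangles share no edge, although they may share a vertex of $H$. Lemma 5 gives $EX_{ijk}X_{i'j'k'}=(\phi_i\phi_{i'}+O(n^{-\eta}))w_i^2w_{i'}^2q_{jk}q_{j'k'}$. By (13), these covariances contribute $O(L^4n^{2-\eta}Q^2)$.
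* *$i\ne i'$ and $\{j,k\}=\{j',k'\}$.* By Lemma 5 these contribute at most $KL^4n^2(\sum_j\pi_j^2)^2\lesssim L^4n^{2-2s-4\varepsilon}$.
* *$i=i'$.* We have $T_i\le D_i^2$. Also $P(D_i>16L)\le e^{-L}$, by Chernoff's bound in HV and trivially otherwise. Hence $\sum_iET_i^2\le KL^2\sum_iET_i+n^5e^{-L}\lesssim L^4n^{1-s}$.

Since $\eta\le\min(4\varepsilon,1-s)$, we get $\operatorname{Var}Y\lesssim L^4n^{2-2s-\eta}$. Thus $Y-EY$ is negligible. By (11) and (13),
$$\sum_if(D_i)c_i=Q\sum_{i\in S}y_i\phi_iw_i^2+o_P(n^{1-s}/L).\tag{14}$$

**Step 5: the coefficient.** In ECM and UG we have $y_i\phi_iw_i^2=f(w_i)$, so the first assertion follows from (14), (9) and (4). The second follows from (9), because a union bound over loops and double edges gives $P(D_i\ne w_i)=O(L^2\Delta/n)$ for $i\in S$.

Now consider HV. Le Cam's inequality and (10) show that, for $i\in S$, the total variation distance between $Z_i$ and $\mathrm{Poi}(w_i)$ is $\lesssim Ln^{-\eta}$. Take any functions $g_i:\mathbb N_0\to[0,L^2]$. Changing one edge changes $\sum_{i\in S}g_i(Z_i)$ by at most $2L^2$, and the edge probabilities sum to $O(n)$. By the Efron–Stein inequality, this sum has variance $O(nL^4)$. Hence
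$$\sum_{i\in S}g_i(Z_i)=\sum_{i\in S}Eg_i(\mathrm{Poi}(w_i))+O_P(L^3n^{1-\eta+o(1)}).\tag{15}$$
For $g_i(z)=w_i^2f(z+2)/((z+1)(z+2))$, the left side is the sum in (14), and
$$Eg_i(\mathrm{Poi}(w_i))=\sum_{z\ge0}f(z+2)e^{-w_i}\frac{w_i^{z+2}}{(z+2)!}=Ef(\mathrm{Poi}(w_i)).$$
With (9) and (4), this proves the first assertion. For the second, use (15) with $g_i=f$ and note that $P(D_i\ne Z_i)\lesssim Ln^{-\eta}$ for $i\in S$. ∎

## 5. Proof of Theorem 1

### 5.1 Random weights are regular

Each $W_i$ is stochastically dominated by $W$. By Markov's inequality and a union bound, whp $\max_iW_i<n$ and
$$\#\{i:W_i\ge2^t\}\le n(\log n)^2P(W\ge2^t)\qquad\text{for all integers }0\le t\le\log_2n .$$
Since $\sup_{1\le x\le n}x^\alpha P(W\ge x)=n^{o(1)}$, the first condition in (2) holds whp with a deterministic $B_n$.

Next, $|EW_1-\mu|\le E[W;W>\sqrt m]\lesssim n^{-s/2}$. The von Bahr–Esseen inequality gives $E|\ell-E\ell|^p=O(n)$ for $1<p<\alpha$. So the second condition holds whp with $\delta_0=s/3$.

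The parity correction preserves these conclusions and changes $Q$ by $O_P(1/n)$. Also $A_f=Ef(D)+O_P(n^{-1/2})$, because $\bar F(h_n)=O(n^{-1/2})$. Write $Q_n=Q(W_1,\dots,W_n)$ for the uncorrected weights. Theorem 4, applied to indicator functions, now gives for some $\delta'>0$
$$C_n/A=Q_n+O_P(n^{-s-\delta'}),\qquad\bar c(\mathcal K)=Q_n+O_P(n^{-s-\delta'}).\tag{16}$$
Since $\sigma_n=n^{-s+o(1)}$, these errors are $o_P(\sigma_n)$.

### 5.2 Linearisation

Put
$$g(y)=E\,r(yW^*),\qquad\psi(x)=\frac{2x}m\,g(x/m).$$
For $0<p<s$ we have $r(u)\le u^p$ and $E(W^*)^p<\infty$. Hence
$$nE\psi(W)=2q_n(\infty)\lesssim n^{-s}.\tag{17}$$
For $b\le t\le\infty$ we have $nE[\psi(W);b<W\le t]=2E[r(W_1^*W_2^*/m);b<W_1^*\le t]$. This differs from $q_n(t)-q_n(b)$ only through the event that both variables exceed $b$, and
$$0\le nE[\psi(W);b<W\le t]-\big(q_n(t)-q_n(b)\big)\le2\bar F_*(b)^2 .\tag{18}$$
By Karamata's theorem,
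$$\bar F_*(x)\sim\frac\alpha{s\mu}\,x\bar F(x),\qquad E[W^2;W\le x]\sim\frac{\alpha}{1-s}\,x^2\bar F(x).\tag{19}$$

**Lemma 6.** $\displaystyle Q_n=q_n(b_n)+\sum_i\psi(W_i)-nE[\psi(W_1);W_1\le b_n]+o_P(\sigma_n)$.

*Proof.* Let $t=\min(h_n,a_n\log n)$ and $V_i=W_i\mathbf 1_{W_i\le t}$. Whp $V_i=W_i$ for all $i$. Put $\Phi(x,y)=m^{-2}xy\,r(xy/m)$ and $\Phi_1(x)=E\Phi(x,V_1)$. Hoeffding's decomposition reads
$$\sum_{i\ne j}\Phi(V_i,V_j)=n(n-1)E\Phi(V_1,V_2)+2(n-1)\sum_i\big(\Phi_1(V_i)-E\Phi_1(V_i)\big)+R .$$
The terms of $R$ for distinct unordered pairs are orthogonal. So by (19),
$$ER^2\le2n^2E\Phi(V_1,V_2)^2\lesssim n^{-2}t^{2(1-s)}\lesssim n^{-4s/\alpha}.$$
As $\alpha<2$, we get $R=o_P(\sigma_n)$.

Up to deterministic factors $1+O(n^{-1/2})$, the first term equals $q_n(t)$, and $2(n-1)\Phi_1$ equals $\psi-\chi$ for a function $\chi$ with $0\le\chi(x)\le2x\bar F_*(t)/m$. By (17), such factors cause errors $o_P(\sigma_n)$. Since $\sqrt m\le t\lesssim n^{1/\alpha}$,
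$$\operatorname{Var}\sum_i\chi(V_i)\lesssim n^{-1}t^{1-3s}\lesssim n^{-(1+3s)/2}+n^{-4s/\alpha}.$$
Both exponents are smaller than $-2s$. We have therefore proved the lemma with $t$ in place of $b_n$.

If $t\ne b_n$, then $b_n=a_n$. In that case (18) allows us to replace $t$ by $b_n$, because $\bar F_*(a_n)^2\lesssim n^{-2s/\alpha}$. ∎

### 5.3 The stable limit

We have $g(y)=\int_0^\infty\bar F_*(u/y)\,r'(u)\,du$. Fix $s'\in(s,1)$. Potter's bounds give $\bar F_*(u/y)/\bar F_*(1/y)\le K\max(1,u^{-s'})$ for $u>0$ and $y\le1$. Since $0\le r'\le1$ and $\int r'\le1$, dominated convergence gives
$$g(y)\sim\bar F_*(1/y)\int_0^\infty u^{-s}r'(u)\,du=sI\,\bar F_*(1/y)\qquad(y\downarrow0).\tag{20}$$
By (19), $\psi(x)\sim(2\alpha I/\mu)\bar F(m/x)$ whenever $x/m\to0$. Hence
$$\psi(a_nx^{1/\alpha})/\sigma_n\to x\quad\text{locally uniformly on }(0,\infty).\tag{21}$$
So a hub contributes in proportion to the $\alpha$th power of its weight. This power has tail index $1$ for every $\tau$, which is why the limit is always 1-stable in the absence of a cutoff.

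Let $U_i=(W_i/a_n)^\alpha$. Then $nP(U_1>x)\to(1/x-1/\theta)_+$ for $x>0$. Also $W_1\le b_n$ if and only if $U_1\le1$. Fix $\zeta\in(0,1)$ and split
$$\sigma_n^{-1}\Big(\sum_i\psi(W_i)-nE[\psi(W_1);U_1\le1]\Big)$$
according to whether $U_i>\zeta$ or $U_i\le\zeta$.

The points $U_i>\zeta$ converge to a finite Poisson process $\Pi_\zeta$ with intensity $x^{-2}\mathbf 1_{\zeta<x<\theta}\,dx$. By (21), the first part converges in law to
$$\sum_{x\in\Pi_\zeta}x-\int_{\zeta<x<\min(1,\theta)}\frac{dx}x .$$
By its characteristic function, this tends in law to $\Lambda_\theta$ as $\zeta\downarrow0$.

The second part is centred. Since $g$ is nondecreasing, $\psi(x)\le\psi(a_n)x/a_n$ for $x\le a_n$. By (19), the limit superior of its variance is at most
$$\limsup_n\ na_n^{-2}E[W^2;W\le\zeta^{1/\alpha}a_n]=O(\zeta^{2/\alpha-1}).$$
This tends to $0$ with $\zeta$. Together with Lemma 6 and (16), this proves the convergence in Theorem 1.

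Finally, let $\theta>0$ and $\zeta<\min(1,\theta)$. Apply (18) with $b=\zeta^{1/\alpha}a_n$ and $t=b_n$, and use (21). This gives
$$\liminf_n q_n(b_n)/\sigma_n\ge\log\big(\min(1,\theta)/\zeta\big).$$
Letting $\zeta\downarrow0$ shows $\sigma_n=o(q_n(b_n))$. ∎

## 6. Proofs of Theorems 2 and 3

Assume $\bar F(x)\sim\gamma x^{-\alpha}$. Then $\sigma_n\sim(2/\alpha)\kappa n^{-s}$.

**Lemma 7.** Fix $\zeta\in(0,1/4)$. Suppose $t/\sqrt m\to\infty$ and $t\le m^{1-2\zeta}$. Put $e_n=\sup_{x\ge m^\zeta}|x^\alpha\bar F(x)/\gamma-1|$. Then
$$q_n(t)=\kappa n^{-s}\big(\log(t^2/m)-\beta+o(1)+O(e_n\log n)\big).$$

*Proof.* Let $P_*$ be the law of $W^*$, and let $P_0(dx)=(\alpha\gamma/\mu)x^{-1-s}dx$ on $(0,\infty)$. We compare the integrals of $r(xy/m)$ over $(0,t]^2$ under $P_*^{\otimes2}$ and $P_0^{\otimes2}$.

Put $x_0=m^\zeta$. Since $r(u)\le u$, the region $\min(x,y)\le x_0$ contributes $O(m^{-1}(x_0t)^{1-s})=o(n^{-s})$ to each integral.

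We have $\mu\bar F_*(x)=x\bar F(x)+\int_x^\infty\bar F$. So the tails of $P_*$ and $P_0$ differ by a relative error at most $e_n$ beyond $x_0$. Integrating over level sets, every nondecreasing $\varphi\ge0$ therefore satisfies
$$\Big|\int_{(x_0,t]}\varphi\,d(P_*-P_0)\Big|\le2e_n\int_{(x_0,\infty)}\varphi\,dP_0 .$$
Apply this in each variable in turn. The two integrals over $(x_0,t]^2$ then differ by at most
$$Ke_n\int_1^\infty\!\!\int_1^\infty\frac{r(xy/m)}{(xy)^{1+s}}\,dx\,dy=Ke_nm^{-s}\int_{1/m}^\infty\frac{r(u)\log(mu)}{u^{1+s}}\,du=O(e_nn^{-s}\log n).$$

Finally put $M=t^2/m$. The substitution $u=xy/m$ gives
$$\int_0^t\!\!\int_0^t\frac{r(xy/m)}{(xy)^{1+s}}\,dx\,dy=m^{-s}\int_0^M\frac{r(u)\log(M/u)}{u^{1+s}}\,du=m^{-s}I\big(\log M-\beta+O(M^{-s})\big).$$
Since $(\alpha\gamma/\mu)^2m^{-s}I=\kappa n^{-s}$, the lemma follows. ∎

*Proof of Theorem 2.* Apply Lemma 7 with $t=b_n$ and $\zeta$ small. The hypothesis gives $e_n\log n\to0$. Now use Theorem 1. ∎

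*Proof of Theorem 3.* Let $t=m^{1-2\zeta}$. Lemma 7 gives $q_n(t)\sim(1-4\zeta)\kappa n^{-s}\log n$. By (20), $g(y)\le K\min(1,y^s)$, so
$$0\le q_n(\infty)-q_n(t)\le2E[g(W^*/m);W^*>t]\le Km^{-s}(1+\zeta\log m).$$
As $\zeta$ is arbitrary, $q_n(\infty)\sim\kappa n^{-s}\log n$.

Put $p(w)=E\,r(wW/m)$. Given $W_1=w$ and the set of neighbours of vertex $1$, their weights are i.i.d. with law $r(wx/m)P(W\in dx)/p(w)$. Let $W'$ be an independent copy of $W$. We obtain the exact version of a formula from [9]:
$$E[c_1\mid W_1=w]=P\big(\mathrm{Bin}(n-1,p(w))\ge2\big)\,\frac{E[r(wW/m)\,r(wW'/m)\,r(WW'/m)]}{p(w)^2}.$$
The numerator of the fraction is at most $(w/n)^2q_n(\infty)$. For fixed $w$ it is at least $(1-o(1))(w/n)^2q_n(t)$, and $np(w)\to w$. Letting $\zeta\downarrow0$ gives
$$E[c_1\mid W_1=w]/q_n(\infty)\to P(\mathrm{Poi}(w)\ge2).$$

For $w\le m$, (1) gives $p(w)\ge(w/m)E\,r(W)$, so this ratio is bounded uniformly in such $w$. Also $P(W>m)=o(n^{-s})$. Dominated convergence now gives $EC_n=Ec_1\sim A\kappa n^{-s}\log n$.

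On the other hand, Theorem 1 gives $C_n/(Aq_n(a_n))\to1$ in probability. By Lemma 7,
$$q_n(a_n)\sim\Big(\frac2\alpha-1\Big)\kappa n^{-s}\log n=\frac{3-\tau}{\tau-1}\,\kappa n^{-s}\log n .$$
This proves the second assertion. ∎
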